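\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\con}{\otimes}
\newcommand{\llex}{\leq_{\mathrm{llex}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\init}[1]{\langle #1\rangle}

\begin{document}

\title{Automatic Structures: Isomorphism and Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Khoussainov, Nies, Rubin and Stephan that the isomorphism problem for automatic structures is $\Sigma^1_1$-complete. The reduction starts from Kleene's normal form and applies a parity construction to the configuration graph of an ordinary Turing machine. It needs no hardness result about isomorphism of computable structures, no reversible machines and no padding of computations. The theorem is also obtained for automatic directed graphs.
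\end{abstract}

\maketitle

\section{Introduction}

\noindent
A structure is automatic if its elements are words and finite automata, reading their arguments in parallel, recognise its domain and its relations. Every first order question about such a structure can be answered by an algorithm. Isomorphism is a different matter. Khoussainov, Nies, Rubin and Stephan \cite{knrs} proved that the isomorphism problem for automatic structures is $\Sigma^1_1$-complete, and so is as hard as the one for computable structures. The purpose of this paper is to give a simpler proof of their theorem.

The proof in \cite{knrs} has three ingredients. The first is the $\Sigma^1_1$-completeness of isomorphism for computable trees \cite{gk}. The second is the simulation of Turing machines by reversible ones \cite{be}, which turns a configuration graph into a union of chains. The third is padding: infinitely many extra chains are added so that the isomorphism type reveals neither running times nor unreachable configurations, and the chains of two structures are then matched up. Khoussainov and Minnes \cite{km,km3} obtain another proof by extending this method to arbitrary computable structures. Kuske, Liu and Lohrey \cite{kll}, whose basic tool is Matiyasevich's theorem, show that the problem stays $\Sigma^1_1$-complete for order trees and for linear orders. We do not reprove these refinements.

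Our proof uses none of the three ingredients. We compare two structures that are built over the \emph{same} graph of configurations, and every isomorphism between them fixes that graph pointwise. Thus one computation never has to be matched with another, and there is nothing to hide by padding. The two structures differ by one parity bit, placed at a vertex. An isomorphism has to pass this bit on to a successor of the vertex, then to a successor of that one, and so on for ever. In this way it traces an infinite path.

The parity construction has a history. For finite graphs the idea is due to Cai, F\"urer and Immerman \cite{cfi}. Morozov \cite{mo} coded the paths of a computable tree into the automorphisms of a computable structure. The closest work is that of Turetsky \cite[Section 2]{tu}, who builds on joint work with Franklin. Our relation $E$ is his relation $P$, with a graph in place of the tree $\N^\star$, and Lemma~\ref{lem:parity} adapts his argument. The use of machine computations to produce automatic graphs with complicated infinite paths is also known \cite{km,kl}. What we add is that the parity construction preserves automaticity under a mild condition on lengths, and that it can be applied directly to a graph in which computations merge.

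The paper is organised as follows. Section 2 fixes notation and states the two classical facts that we use. Section 3 describes the parity construction. Section 4 applies it to a Turing machine and proves the theorem.

\section{Preliminaries}

\noindent
Let $\Sigma$ be a finite alphabet. We write $\lambda$ for the empty word and $\llex$ for the length-lexicographic order. The \emph{convolution} $\con(w_1,\dots,w_n)$ is obtained by writing the words $w_i$ on $n$ parallel tracks and filling up the shorter ones with a new symbol. A relation on $\Sigma^\star$ is \emph{regular} if the convolutions of its tuples form a regular language. Examples are $\llex$ and equality of length. When a pair of words serves as an element of a structure, we identify it with its convolution.

A relational structure is \emph{automatic} if its domain and its relations are regular. It is given by a \emph{presentation}, which is a list of automata for them, or an algorithm producing the list if the signature is infinite. The \emph{isomorphism problem} is the set of pairs of presentations of isomorphic structures. Completeness refers to many-one reductions.

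\begin{theorem}[see \cite{kn}]\label{thm:fo}
Let $R_1,\dots,R_m$ be regular relations on $\Sigma^\star$. Every relation that is first order definable in $(\Sigma^\star;R_1,\dots,R_m)$ is regular. An automaton for it can be computed from the definition and automata for the $R_i$.
\end{theorem}

\begin{theorem}[Kleene's normal form, see {\cite[Chapter 16]{ro}}]\label{thm:kleene}
For every $\Sigma^1_1$ set $X\subseteq\N$ there is a computable predicate $R$ on finite sequences of natural numbers such that
\[
e\in X \iff \text{there are $n_1,n_2,\ldots\in\N$ with $R(e,n_1,\dots,n_k)$ for all $k\geq 0$.}
\]
\end{theorem}

\section{Coding Paths via Parity}

\noindent
Let $\G=(V,\to)$ be a directed graph whose vertices are nonempty words. Write $S(v)=\{u \mid v\to u\}$ for the set of successors of $v$.

\begin{definition}
The structure $\A=(A;\preceq,E)$ has as its domain the set of pairs $(v,F)$, where $v\in V$ and $F$ is a finite subset of $S(v)$. Its relations are
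\begin{align*}
(v,F)\preceq(u,H) &\iff v\llex u,\\
(v,F)\mathrel{E}(u,H) &\iff v\to u \text{ and } \bigl(u\in F \Leftrightarrow |H| \text{ is odd}\bigr).
\end{align*}
The pairs with first component $v$ form the \textbf{fibre} over $v$. For $r\in V$ and $i\in\{0,1\}$, let $\A_i(r)$ be the expansion of $\A$ by the unary predicate
\[
P_i(r)=\{(r,F)\in A \mid |F|\equiv i \bmod 2\}.
\]
\end{definition}

\noindent
To build isomorphisms we use the following substitute for an infinite path. It allows other paths to flow into the given one.

\begin{definition}
A set $Y\subseteq V$ is a \textbf{stream} if each vertex in $Y$ has exactly one successor in $Y$, and each vertex outside $Y$ has no successor in $Y$.
\end{definition}

\begin{lemma}\label{lem:parity}
Let $r\in V$.
\begin{enumerate}
\item If $r$ belongs to a stream, then $\A_0(r)\cong\A_1(r)$.
\item If $\A_0(r)\cong\A_1(r)$, then $\G$ has an infinite path starting at $r$.
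\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y$ be a stream containing $r$, and put $F_v=S(v)\cap Y$. Thus $|F_v|=1$ if $v\in Y$, and $F_v=\emptyset$ otherwise. Define
\[
\phi(v,F)=(v,F\sd F_v),
\]
where $\sd$ is symmetric difference. This map permutes each fibre, so it preserves $\preceq$. Consider $(v,F)$ and $(u,H)$ with $v\to u$. If $u\in Y$, then applying $\phi$ changes the truth values of both `$u\in F$' and `$|H|$ is odd'. If $u\notin Y$, it changes neither. Hence $\phi$ is an automorphism of $\A$. Since $|F_r|=1$, it maps $P_0(r)$ onto $P_1(r)$.

(2) Let $\phi$ be an isomorphism. The preorder $\preceq$ arranges the fibres in a well-order, so $\phi$ maps each fibre to itself. Write $\phi(v,\emptyset)=(v,F_v)$. Whenever $v\to u$ we have $(v,\emptyset)\mathrel{E}(u,\emptyset)$. Hence $(v,F_v)\mathrel{E}(u,F_u)$, that is,
\[
u\in F_v \iff |F_u| \text{ is odd}.
\]
So if $|F_v|$ is odd, then $v$ has a successor $u$ with $|F_u|$ odd: take any $u\in F_v$. Now $|F_r|$ is odd, because $\phi$ maps $P_0(r)$ to $P_1(r)$. This gives an infinite path from $r$.
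\end{proof}

\begin{lemma}\label{lem:auto}
Suppose that $\G$ is automatic and that distinct successors of a vertex always have distinct lengths. Then a presentation of an automatic copy of $\A_i(r)$ can be computed from $r$ and $i$.
\end{lemma}

\begin{proof}
Represent $(v,F)$ by $(v,s)$, where $s$ is the shortest binary word that has a $1$ exactly at the positions $|u|$ with $u\in F$. Positions are counted from $1$. Let $B(z,s)$ be the regular relation `$s$ has a $1$ at position $|z|$'. By the assumption on lengths, $|F|$ is the number of $1$s in $s$, and for $u\in S(v)$ we have $u\in F$ if and only if $B(u,s)$. In particular the representation is injective.

A pair $(v,s)$ represents an element of $A$ if and only if $v\in V$, $s\in\{0,1\}^\star1\cup\{\lambda\}$ and
\[
\forall z\,\bigl[B(z,s)\Rightarrow\exists u\,(v\to u \wedge |u|=|z|)\bigr].
\]
The relation $E$ holds from $(v,s)$ to $(u,t)$ if and only if
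\[
v\to u\ \wedge\ \bigl(B(u,s)\Leftrightarrow t\text{ has an odd number of $1$s}\bigr).
\]
The relation $\preceq$ compares first components by $\llex$. The predicate $P_i(r)$ says that $v=r$ and that the number of $1$s in $s$ has parity $i$. All these are first order definitions from regular relations, so Theorem~\ref{thm:fo} applies.
\end{proof}

\section{The Isomorphism Problem}

\noindent
Fix a $\Sigma^1_1$ set $X$, and let $R$ be as in Theorem~\ref{thm:kleene}. Define the computable set
\[
T=\{0^e10^{n_1}\cdots10^{n_k} \mid k\geq0 \text{ and } R(e,n_1,\dots,n_k)\}.
\]
Call the words $w10^n$, for $n\in\N$, the \textbf{children} of the binary word $w$. A \textbf{branch for $e$} is an infinite sequence $0^e=w_0,w_1,w_2,\dots$ of words in $T$ in which each $w_{j+1}$ is a child of $w_j$. Then $e\in X$ if and only if there is a branch for $e$.

Let $\M$ be a deterministic Turing machine, with one semi-infinite tape, that halts on every binary input and accepts exactly the words in $T$. As usual, a configuration is a word $xqy$, where $q$ is the state, $xy$ is the tape content, and the head scans the cell following $x$. The initial configuration on input $w$ is $q_0w$. Write $c\vdash d$ if $\M$ moves from $c$ to $d$ in one step. No step is possible from an accepting configuration.

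We now specify the graph $\G$. Its vertices are all pairs $(w,c)$, where $w$ is a binary word and $c$ is any configuration. Write $\init{w}$ for the vertex $(w,q_0w)$. There are two kinds of edges:
\begin{enumerate}
\item[(a)] $(w,c)\to(w,d)$ if $c\vdash d$;
\item[(b)] $(w,c)\to\init{u}$ if $c$ is accepting and $u$ is a child of $w$.
\end{enumerate}

\begin{lemma}\label{lem:graph}
The graph $\G$ is automatic, and distinct successors of a vertex have distinct lengths.
\end{lemma}

\begin{proof}
The configurations form a regular set, and so do the accepting ones. A step of $\M$ rewrites a bounded part of the configuration around the state symbol and changes the length by at most one, so $\vdash$ is regular. The relations $u\in w10^\star$ and $d=q_0u$ are regular too. Hence $\G$ is automatic. If $(w,c)$ has more than one successor, then its successors are the vertices $\init{w10^n}$, which have length $|w|+n+2$.
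\end{proof}

\begin{lemma}\label{lem:branch}
Let $e\in\N$.
\begin{enumerate}
\item If $e\in X$, then $\init{0^e}$ belongs to a stream.
\item If $\G$ has an infinite path starting at $\init{0^e}$, then $e\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W\subseteq T$ be the set of words on a branch for $e$. Call a configuration $c$ \emph{good} if $\M$, started in $c$, accepts after zero or more steps. Put
\[
Y=\{(w,c) \mid w\in W \text{ and $c$ is good}\}.
\]
As $W\subseteq T$, we have $\init{u}\in Y$ if and only if $u\in W$. In particular $\init{0^e}\in Y$. We check the stream condition at a vertex $(w,c)$.

If $c$ is not accepting, then $(w,c)$ has at most one successor $(w,d)$, and $c$ is good if and only if $d$ exists and is good. So the condition holds.

If $c$ is accepting, then $(w,c)\in Y$ if and only if $w\in W$. The successors of $(w,c)$ in $Y$ correspond to the children of $w$ in $W$. There is exactly one such child if $w\in W$, and there is none otherwise, because $0^e$ is not a child and no word is a child of two different words.

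(2) An infinite path from a vertex $\init{w}$ must follow the computation of $\M$ on $w$ until that computation halts. It can only continue by an edge of kind (b). So $w\in T$, and the path goes on from $\init{u}$ for some child $u$ of $w$. Repeating this argument from $w=0^e$ yields a branch for $e$.
\end{proof}

\noindent
We can now prove the theorem of \cite{knrs}.

\begin{theorem}\label{thm:main}
The isomorphism problem for automatic structures is $\Sigma^1_1$-complete.
\end{theorem}

\begin{proof}
The statement `the two inputs are presentations, and $f$ is an isomorphism between the structures they present' is arithmetical in the inputs and the function $f$. Hence the problem is in $\Sigma^1_1$.

For hardness, let $X$ be any $\Sigma^1_1$ set and let $\G$ be the graph above. Given $e$, put $r=\init{0^e}$. Lemmas~\ref{lem:parity} and~\ref{lem:branch} give
\begin{align*}
e\in X &\implies r \text{ belongs to a stream} \implies \A_0(r)\cong\A_1(r)\\
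&\implies \G \text{ has an infinite path from } r \implies e\in X.
\end{align*}
By Lemmas~\ref{lem:auto} and~\ref{lem:graph}, presentations of $\A_0(r)$ and $\A_1(r)$ can be computed from $e$. This is a many-one reduction of $X$ to the isomorphism problem.
\end{proof}

\noindent
The structures built in \cite{knrs} have a single binary relation. Ours are easily put into that form.

\begin{corollary}
The isomorphism problem for automatic directed graphs is $\Sigma^1_1$-complete.
\end{corollary}

\begin{proof}
We may assume that $\M$ changes state at every step, by letting it count its steps modulo $2$. Then $\G$ has no loops, so neither has $E$. Let $\B_i(r)$ be the graph on the disjoint union of $V$ and $A$ whose edges are
\begin{itemize}
\item the pairs in $\llex$ on $V$, and the pairs in $E$ on $A$;
\item an edge from each $v\in V$ to each element of the fibre over $v$;
\item an edge from each element of $P_i(r)$ to $r$.
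\end{itemize}
With the representation of Lemma~\ref{lem:auto}, this graph is automatic, uniformly in $r$ and $i$. Its vertices with loops are exactly those in $V$, and they are well-ordered by the edge relation. So an isomorphism $\B_0(r)\to\B_1(r)$ fixes $V$ pointwise, and therefore restricts to an isomorphism $\A_0(r)\to\A_1(r)$. Conversely, an isomorphism $\A_0(r)\to\A_1(r)$ maps each fibre to itself, so it extends by the identity on $V$. Thus $e\in X$ if and only if $\B_0(\init{0^e})\cong\B_1(\init{0^e})$.
\end{proof}

\end{document}
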